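\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hmargin=2.4cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\err}{err}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\es}{\mathsf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

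\title[Optimal couplings of random walk and interlacements]{Random walk on the torus and random interlacements: optimal couplings and the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\ge3$ we determine how well the vacant set of a random walk on the discrete torus of side $N$ can be coupled with the vacant set of random interlacements. Consider a macroscopic box whose opposite faces are at distance $r$ in the torus. The best coupling with a small sprinkling $\eps$ fails there with probability $(N/r)^{d-1}\exp\{-\Theta(\eps^2r^{d-2})\}$, or with probability of order one when this expression exceeds one. Without sprinkling, the two sets are close in total variation in a box if and only if its side is $o(N)$. As an application, we extend a theorem of \v Cern\'y and Teixeira on the diameter of the vacant component of a point to the critical level $u_\star$.
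\end{abstract}

\maketitle

\section{Introduction}

Let $(X_s)_{s\ge0}$ be the simple random walk on $\T_N=(\Z/N\Z)^d$, $d\ge3$, started from the uniform distribution, and let $P$ be its law. The subject of this paper is its vacant set
\[
\V^u_N=\T_N\setminus\{X_0,\dots,X_{\lfloor uN^d\rfloor}\}.
\]
Around a fixed point, this set converges to the vacant set $\V^u$ of random interlacements \cite{Szn10,Win08}, which has a percolation threshold $u_\star\in(0,\infty)$ \cite{Szn10,SS09}. Global information about $\V_N^u$ is usually imported from $\V^u$ by a coupling in a large set $K$, at the price of a small change of level, called sprinkling. We write $\err_N(K,u,\eps)$ for the infimum, over all couplings of $\V^u_N$ with $(\V^v)_{v\ge0}$, of the probability that the inclusions
\begin{equation}\label{e:sandwich}
\V^{u(1+\eps)}\cap K\subset\V^u_N\cap K\subset\V^{u(1-\eps)}\cap K
\end{equation}
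fail. For $\eps=0$ this is the total variation distance between $\V^u_N\cap K$ and $\V^u\cap K$.

Upper bounds on this quantity have been improved several times.
\begin{itemize}
\item Teixeira and Windisch \cite{TW11} treated boxes of side $N^{1-\delta}$, with sprinkling; see also \cite{Bel13}.
\item \v Cern\'y and Teixeira \cite{CT16} reached boxes of side $(1-\delta)N$, with $\eps\ge N^{-(d-2)/2+\delta'}$. They also allow boxes with rounded corners whose distance to the boundary is $N^\gamma$, $\gamma>1/(d-1)$.
\item For boxes of side $(1-\delta)N$, the best bound known to us is that of Pr\'evost, Rodriguez and Sousi \cite[Theorem~5.1, Corollary~5.2]{PRS23}. For fixed $u$ it has the form $N^{C}\exp\{-c\eps\sqrt{uN^{d-2}}\}$, and thus requires $\eps\ge CN^{-(d-2)/2}\log N$.
\end{itemize}
We give upper bounds that are optimal up to constants, and we prove the corresponding lower bounds.

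We begin with an application. Let $\mathcal C_N(u)$ be the component of the origin in $\V^u_N$. Following \cite{CT16}, set
\[
\eta_N(u)=P[\diam\mathcal C_N(u)\ge N/4],
\]
where the diameter is Euclidean. Let $\eta(u)$ be the probability that the origin lies in an infinite component of $\V^u$. Theorem~1.1 of \cite{CT16} states that $\eta_N(u)\to\eta(u)$ for $u\ne u_\star$. Both phases have since been described in much more detail \cite{DGRST23,GRS25}, again for $u\neq u_\star$. The proof in \cite{CT16} uses the continuity of $\eta$ at $u$, which is not known at $u_\star$. Our first result needs no such input.

\begin{theorem}\label{t:critical}
For every $u>0$, including $u=u_\star$, and every sequence $u_N=u+O(N^{-(d-2)/2})$,
\[
\lim_{N\to\infty}\eta_N(u_N)=\eta(u).
\]
\end{theorem}

This follows from our main result. For $1\le R\le N$ let
\[
Q_R=\{0,\dots,R-1\}^d,\qquad r=N-R+1,
\]
so that $r$ is the width of the gap between opposite faces of $Q_R$ in the torus.

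\begin{theorem}\label{t:main}
\textup{(i)} There are $c,C$ depending only on $d$ such that, for $r\ge80$, $u>0$ and $\eps\in[0,1]$,
\begin{equation}\label{e:upper}
\err_N(Q_R,u,\eps)\le C(N/r)^{d-1}\exp\{-c\,\eps^2u\,r^{d-2}\}.
\end{equation}
\textup{(ii)} For every $u>0$ and $\delta\in(0,1]$ there are $c',C',\eps_0,N_0\in(0,\infty)$ such that, for $N\ge N_0$, $\delta N\le R\le N$ and $\eps\in[0,\eps_0]$,
\begin{equation}\label{e:lower}
\err_N(Q_R,u,\eps)\ge c'\min\big\{1,(N/r)^{d-1}\exp\{-C'\eps^2r^{d-2}\}\big\}.
\end{equation}
\end{theorem}

For smaller sets no sprinkling is needed. We write $\diam_\infty$ for the $\ell^\infty$-diameter and $\capa$ for the capacity in $\Z^d$.

\begin{theorem}\label{t:exact}
There is $C$ depending only on $d$ such that, for all $u\ge0$ and all $K\subset\Z^d$ with $\diam_\infty K<N$,
\begin{equation}\label{e:exact}
\dtv(\V^u_N\cap K,\V^u\cap K)\le \frac{C\capa(K)}{(N-\diam_\infty K)^{d-2}}.
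\end{equation}
\end{theorem}

The order of this bound is also attained, see Remark~\ref{r:sharp}. For fixed $u>0$, the two theorems answer the three natural questions about the range of \eqref{e:sandwich}.
\begin{itemize}
\item \emph{No sprinkling.} $\err_N(Q_R,u,0)\to0$ if and only if $R=o(N)$.
\item \emph{Smallest sprinkling.} For $R=\lfloor(1-\delta)N\rfloor$ with $\delta\in(0,1)$, $\err_N(Q_R,u,\eps_N)\to0$ if and only if $\eps_NN^{(d-2)/2}\to\infty$.
\item \emph{Largest box.} For fixed small $\eps>0$, the error tends to zero if $r^{d-2}\ge C\log N$. It stays bounded away from zero if $r^{d-2}\le c\log N$.
\end{itemize}
We do not identify the best constant in the exponent, and we do not decide whether $\eta(u_\star)=0$. The bound \eqref{e:upper} removes the square root from the exponent in \cite{PRS23}, an improvement asked for by Li, Shi and Xu \cite{LSX24} in their work on cover times. An exponent of this form was known when interlacements are compared with interlacements \cite{PT15,PRS23}.

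For both upper bounds we compare the walk on \emph{every} torus of side $n\ge N$ with one Poisson soup of excursions, and we recover interlacements by letting $n\to\infty$. For \eqref{e:upper} we use the soft local times of Popov and Teixeira \cite{PT15}, together with the shifted time windows of \cite{CT16}. The gain comes from a sharp concentration estimate for a random harmonic function in the gap. Comparisons without sprinkling were studied by de Bernardini, Gallesco and Popov, for Markov chains \cite{BGP18} and for interlacements and the soup \cite{BGP19}. Their bound in the latter case grows like $\sqrt u\,\capa(K)^{3/2}$. We use a different method, based on generating functions. The lower bound follows from a second moment computation.

The paper is arranged as follows. Section~\ref{s:notation} fixes notation, and Section~\ref{s:poisson} contains a general Poisson approximation theorem. The two comparisons with the soup are stated in Section~\ref{s:soup} and proved in Sections~\ref{s:slt} and~\ref{s:generating}. Section~\ref{s:vacancy} prepares the lower bound, and Section~\ref{s:proofs} deduces the three theorems. The appendix contains the concentration inequality.

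\section{Notation and known results}\label{s:notation}

Constants $c,C\in(0,\infty)$ may change from line to line, and depend only on $d$ unless we say otherwise. We write $\dist$ for the $\ell^\infty$-distance, and identify subsets of $\Z^d$ of $\ell^\infty$-diameter less than $n$ with their projections to $\T_n$. The law of the walk on $\T_n$ started from $x$ is $P_x$, and $P$ corresponds to the uniform starting point. The value of $n$ will be clear from the context. We set
\[
H_K=\inf\{s\ge0:X_s\in K\},\qquad \tilde H_K=\inf\{s\ge1:X_s\in K\},\qquad T_U=H_{U^c},
\]
and $\LL f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x))$.

On $\Z^d$, let $g(x)\asymp(1+|x|)^{2-d}$ be the Green function and $g_0=g(0)$. For finite $K$, let $e_K(y)=\one_K(y)P^{\Z^d}_y[\tilde H_K=\infty]$, a measure of total mass $\capa(K)$. Then $P^{\Z^d}_x[H_K<\infty]=\sum_yg(x-y)e_K(y)$ and $\capa(Q_R)\asymp R^{d-2}$. For these facts, the Harnack inequality and the gradient estimate for harmonic functions, see \cite{LL10}.

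Let $p_s(x,y)$ be the transition probabilities on $\T_n$. For $s\in\Z$, put $\pi_s(x,y)=n^{-d}$ if $n$ is odd, and $\pi_s(x,y)=n^{-d}(1+(-1)^{s+|x-y|_1})$ if $n$ is even. The Gaussian upper bound on $\Z^d$ and the Fourier expansion of $p_s$ give the standard estimates
\begin{equation}\label{e:heat}
\sum_{s\le2n^2}p_s(x,y)\le C(1+\dist(x,y))^{2-d},\qquad
|p_s-\pi_s|\le Cn^{-d}e^{-cs/n^2}\quad(s\ge n^2).
\end{equation}
Let $G(x,y)$ be the Green function of $\T_n$, defined by $\LL G(\cdot,y)=n^{-d}-\one_{\{y\}}$ and $\sum_xG(x,y)=0$. It is symmetric and positive semi-definite, and it equals $\sum_{s\ge0}(p_s-\pi_s)+O(n^{-d})$. Hence
\begin{equation}\label{e:green}
-Cn^{2-d}\le G(x,y)\le C(1+\dist(x,y))^{2-d}.
\end{equation}
The killed Green function $G_K(x,z)=E_x\sum_{s<H_K}\one\{X_s=z\}$ is also symmetric. By optional stopping,
\begin{equation}\label{e:stop}
G(x,z)=E_xG(X_{H_K},z)+G_K(x,z)-n^{-d}E_xH_K.
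\end{equation}

We write $\PP$ for the law of random interlacements and $\I^u=\Z^d\setminus\V^u$. By \cite{Szn10}, $\I^u\cap K$ is the trace on $K$ of the first $\mathcal N_u$ walks in an i.i.d.\ sequence started from $e_K/\capa(K)$. Here $\mathcal N$ is an independent Poisson process of rate $\capa(K)$. In particular $\PP[K\subset\V^u]=e^{-u\capa(K)}$. The Cauchy--Schwarz inequality, applied to the ratio of two Poisson weights, gives
\begin{equation}\label{e:level}
\PP[\V^v\in\mathcal A]\le\exp\Big\{\frac{(v-u)^2\capa(K)}{2u}\Big\}\,\PP[\V^u\in\mathcal A]^{1/2}
\end{equation}
for every event $\mathcal A$ that depends only on $K$.

For a fixed finite set $K$ and the walk on $\T_n$, let
\[
\I_n[a,b]=K\cap\{X_s:an^d\le s\le bn^d\}.
\]
By \cite{Win08}, $\I_n[0,u]$ converges in law to $\I^u\cap K$ under $P$. More generally, for $0\le a'\le a\le b\le b'$, as $n\to\infty$ along odd integers,
\begin{equation}\label{e:local}
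(\I_n[a,b],\I_n[a',b'])\longrightarrow(\I^{b-a}\cap K,\I^{b'-a'}\cap K)\quad\text{in law}.
\end{equation}
Indeed, deleting $n^{5/2}$ steps next to the times $an^d$ and $bn^d$ changes the traces with probability $O(|K|n^{5/2-d})$. By \eqref{e:heat}, the three remaining pieces are asymptotically independent.

\section{Poisson approximation from generating functions}\label{s:poisson}

The result of this section turns a bound on a generating function into a bound in total variation that does not depend on the number of points. It uses the Charlier expansion, a classical tool of Poisson approximation, see \cite{Roo99,ZH10}.

Let $\mu$ be a probability measure with full support on a countable set $\Sigma$, and let $\chi:\Sigma\to[1,\infty)$. For finitely supported $a:\Sigma\to\mathbb C$, put $\|a\|=\mu(|a|\chi)$.

\begin{theorem}\label{t:poisson}
Let $\Xi$ be a random multiset in $\Sigma$ of bounded cardinality, let $\lambda,\theta>0$, and set
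\[
F(a)=e^{-\lambda\mu(a)}\,E\prod_{w\in\Xi}(1+a(w)).
\]
Assume that $|F(a)|\le\exp\{\lambda\theta\|a\|^2\}$ whenever $\|a\|\le\theta^{-1/2}$. Then the total variation distance between $\Xi$ and the Poisson process of intensity $\lambda\mu$ is at most $C\mu(\chi^2)\theta$, with an absolute constant $C$.
\end{theorem}

\begin{proof}
It suffices to compare the restrictions of the two processes to an arbitrary finite set $S\subset\Sigma$. For $a\in\mathbb C^S$ write
\[
F(a)=\sum_{k\ge0}\ \sum_{w_1,\dots,w_k\in S}F_k(w_1,\dots,w_k)\prod_{i=1}^ka(w_i)\mu(w_i),
\]
with real symmetric $F_k$. We have $F_0=1$, and $F_1=0$ because $|F(a)|\le1+O(\|a\|^2)$ for complex $a$.

Fix $w_1,\dots,w_k$ and $x\le\theta^{-1/2}$. Take
\[
a=\frac xk\sum_i \frac{z_i\one_{\{w_i\}}}{\chi(w_i)\mu(w_i)},\qquad |z_i|\le1,
\]
so that $\|a\|\le x$. The coefficient of $z_1\cdots z_k$ in $F(a)$ is $k!(x/k)^kF_k(w_1,\dots,w_k)/\prod_i\chi(w_i)$. By Cauchy's inequality its modulus is at most $e^{\lambda\theta x^2}$. We choose $x^2=\theta^{-1}\min\{k/\lambda,1\}$ and obtain, in $L^2(\mu^{\otimes k})$,
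\begin{equation}\label{e:Fk}
\|F_k\|_2\le\big(e^4\mu(\chi^2)\,\theta\max\{\lambda/k,1\}\big)^{k/2}.
\end{equation}

Let $\Pi$ be the law of the Poisson process restricted to $S$. For symmetric $f:S^k\to\mathbb R$, define a signed measure on multisets by
\[
\sigma(f)=\sum_{w_1,\dots,w_k}f(w_1,\dots,w_k)\prod_i\mu(w_i)\;(\delta_{\{w_1\}}-\delta_\emptyset)*\dots*(\delta_{\{w_k\}}-\delta_\emptyset)*\Pi,
\]
where the convolution corresponds to the sum of multisets. We claim that
\begin{equation}\label{e:chaos}
\|\sigma(f)\|_1\le\min\{2^k,(k/\lambda)^{k/2}\}\,\|f\|_2.
\end{equation}
The bound with $2^k$ is immediate. For the other one, let $a$ be real. Comparing generating functions shows that $\sum_k\sigma(a^{\otimes k})/k!$ has the density
\[
L_a(\xi)=e^{-\mu(a)}\prod_{w\in\xi}(1+a(w)/\lambda)
\]
with respect to $\Pi$. Moreover $\Pi(L_aL_{a'})=e^{\mu(aa')/\lambda}$. We identify the terms of degree $k$ in $a$ and in $a'$, and use that the functions $a^{\otimes k}$ span the symmetric functions. It follows that the density of $\sigma(f)$ has norm $\sqrt{k!}\,\lambda^{-k/2}\|f\|_2$ in $L^2(\Pi)$, which proves \eqref{e:chaos}.

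By \eqref{e:Fk} and \eqref{e:chaos}, $\|\sigma(F_k)\|_1\le(4e^4\mu(\chi^2)\theta)^{k/2}$. We may assume that the bracket is at most $1/4$. Then $\Pi+\sum_{k\ge2}\sigma(F_k)$ converges, and its generating function on $[-1,0]^S$ is $e^{\lambda\mu(a)}F(a)$. It is therefore the law of $\Xi$ restricted to $S$, and summing over $k\ge2$ gives the claim.
\end{proof}

\section{Coupling with a soup of excursions}\label{s:soup}

In Sections~\ref{s:soup}--\ref{s:generating} we fix $R\le N$ with $r\ge40$, a non-empty set $K\subset Q_R$, and $n\ge N$. No constant depends on these. Put $\ell=\lfloor r/10\rfloor$ and define subsets of $\Z^d$ by
\[
U=\{\dist(\cdot,Q_R)<4\ell\},\qquad M=\{\dist(\cdot,Q_R)=2\ell\},\qquad M^+=\{\ell\le\dist(\cdot,Q_R)\le3\ell\}.
\]
The set $U$ and its outer boundary lie in a cube of side less than $N$. So the walk stopped at $T_U$ is the same on $\Z^d$ and on $\T_n$. In $\T_n$, the set $M^+$ is at distance at least $\ell$ from $K$ and from $U^c$. By looking at one coordinate of the walk, we see that
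\begin{equation}\label{e:basic}
\psi(z):=P_z[T_U<H_K]\ge\tfrac12\quad(z\in M),\qquad P_x[T_U>s]\le Ce^{-cs/N^2}.
\end{equation}

For $y\in K$ let $\es(y)=P_y[T_U<\tilde H_K]$. An \emph{excursion} is a nearest-neighbor path $w=(w_0,\dots,w_{|w|})$ that starts at a point of $K$ with $\es(w_0)>0$ and is stopped on its first exit from $U$. On the set $\Sigma$ of excursions we consider the measure
\[
\nu(w)=\es(w_0)(2d)^{-|w|},\qquad\text{with total mass}\quad|\nu|=\sum_{y\in K}\es(y).
\]
It does not depend on $n$. Let $\omega$ be a Poisson process on $\Sigma\times\mathbb R_+$ with intensity $\nu\otimes dv$. We write $\J[a,b]$ for the trace on $K$ of the excursions $w$ such that $(w,v)\in\omega$ for some $v\in[a,b]$.

\begin{proposition}\label{p:sprinkled}
Let $K=Q_R$ and $R\ge N/2$. There is a coupling $\Q$ of $\omega$ with the walk on $\T_n$ under $P$ such that, for all $0<\gamma\le a\le b$,
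\[
\Q\big[\J[a+\gamma,b-2\gamma]\subset\I_n[a,b]\subset\J[a-2\gamma,b+\gamma]\big]\ge1-C(N/r)^{d-1}e^{-c\gamma^2r^{d-2}/b}.
\]
\end{proposition}

\begin{proposition}\label{p:exact}
For every $K\subset Q_R$ and $u\ge0$,
\[
\dtv(\I_n[0,u],\J[0,u])\le C\capa(K)\,r^{2-d}.
\]
\end{proposition}

\section{Concentration of the soft local time}\label{s:slt}

Here we prove Proposition~\ref{p:sprinkled}, so $K=Q_R$ and $R\ge N/2$. Define the departure times by $D_0=\inf\{s\ge1:X_s\notin U\}$ and, for $i\ge1$,
\[
S_i=\inf\{s>D_{i-1}:X_s\in K\},\qquad D_i=\inf\{s>S_i:X_s\notin U\}.
\]
Let $W_i=(X_s)_{S_i\le s\le D_i}$. Given the walk up to time $D_{i-1}$, the excursion $W_i$ has density $\varrho(X_{D_{i-1}},\cdot)$ with respect to $\nu$, where $\varrho(x,w)=P_x[X_{H_K}=w_0]/\es(w_0)$.

We sample the walk up to $D_0$ independently of $\omega$. We then generate the Markov chain $(W_i)$ from $\omega$ by the soft local time method \cite[Section~4]{PT15}, and fill in the remaining pieces of the walk according to their conditional law. The method provides i.i.d.\ mean-one exponential variables $(\xi_i)_{i\ge0}$, independent of $X$, with the following property. If
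\[
\Gamma_k=\sum_{i<k}\xi_i\,\varrho(X_{D_i},\cdot),
\]
then, for $k\le k'$, the excursions $W_{k+1},\dots,W_{k'}$ are exactly the first coordinates of the points $(w,v)\in\omega$ with $\Gamma_k(w)<v\le\Gamma_{k'}(w)$.

The first lemma controls the mean of the contribution coming from a point of $M^+$.

\begin{lemma}\label{l:potential}
Let $z\in M^+$ and $q(y)=\one_K(y)E_y[G_K(X_{T_U},z);T_U<\tilde H_K]$. Then $G_K(x,z)\le Cr^{2-d}$ for $x\notin U$. Moreover, for all $x\in\T_n$ and $s\ge0$,
\[
\Big|E_x\sum_{j<s}q(X_j)-sn^{-d}\psi(z)\Big|\le Cr^{2-d}.
\]
\end{lemma}

\begin{proof}
Averaging \eqref{e:stop} over its second variable in $K$ and using \eqref{e:green} gives
\[
n^{-d}E_xH_K\le CR^{2-d}\le Cr^{2-d}\qquad\text{for all }x.
\]
The first claim now follows from \eqref{e:stop} and \eqref{e:green}.

Reversing paths, we find $q(y)=P_z[X_{H_K}=y,\,T_U<H_K]$. Thus $q$ has total mass $\psi(z)$, and the expression in the second claim equals $|Gq(x)-E_xGq(X_s)|$. It remains to show that $|Gq|\le Cr^{2-d}$.

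Let $\bar q=P_z[X_{H_K}=\cdot\,]\ge q$. The lower bound in \eqref{e:green} gives
\[
-Cn^{2-d}\le Gq\le G\bar q+Cn^{2-d}.
\]
The function $G\bar q$ is subharmonic off $K$, so it attains its maximum on $K$. For $x\in K$, \eqref{e:stop} gives $G\bar q(x)=G(z,x)+n^{-d}E_zH_K\le Cr^{2-d}$.
\end{proof}

Let $k(v)$ be the number of indices $i\ge0$ with $D_i\le vn^d$.

\begin{lemma}\label{l:flat}
For $0\le v\le b$ and $0<\gamma\le b$,
\[
\Q\Big[\sup_{w\in\Sigma}|\Gamma_{k(v)}(w)-v|\ge\gamma/2\Big]\le C(N/r)^{d-1}e^{-c\gamma^2r^{d-2}/b}.
\]
\end{lemma}

\begin{proof}
We may assume that $\gamma^2r^{d-2}/b\ge4$, and hence $n^{-d}\le\gamma/4$. Put $t=\lfloor vn^d\rfloor$ and
\[
Y(z)=\sum_{i:D_i\le t}\xi_i\,G_K(X_{D_i},z)-tn^{-d}\psi(z).
\]
This random function is harmonic in $U\setminus K$.

For $y\in K$ and $z\in M$, let $\alpha_y(z)=P_y[H_M<\tilde H_K,\,X_{H_M}=z]$. By path reversal and the strong Markov property at $H_M$, for $x\notin U$,
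\[
P_x[X_{H_K}=y]=\sum_{z\in M}\alpha_y(z)G_K(x,z),\qquad
\es(y)=\sum_{z\in M}\alpha_y(z)\psi(z)\ge\frac12\sum_{z\in M}\alpha_y(z).
\]
Therefore $|\Gamma_{k(v)}-tn^{-d}|\le2\max_M|Y|$. It suffices to bound the probability that $\max_M|Y|\ge\gamma/8$.

Fix $z\in M^+$. Let $f_j=G_K(X_j,z)$ if $j$ is a departure time, and $f_j=0$ otherwise. Every departure time in $(s,t]$, except possibly the first, is preceded by a last visit to $K$ at a time in $[s,t)$. Conversely, every time in $[s,t)$ at which the walk is in $K$ and next leaves $U$ before returning to $K$ yields a distinct departure time. All of these but possibly the last lie in $(s,t]$. By the Markov property, with $\F_s=\sigma(X_0,\dots,X_s)$,
\[
\Big|E\Big[\sum_{s<j\le t}f_j\Bigm|\F_s\Big]-E_{X_s}\sum_{j<t-s}q(X_j)\Big|\le2\max_{x\notin U}G_K(x,z).
\]
By Lemma~\ref{l:potential}, we can apply Theorem~\ref{t:bernstein} with $m=n^{-d}\psi(z)$ and $B=Cr^{2-d}$. It gives
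\begin{equation}\label{e:mgf}
E\,e^{\lambda|Y(z)|}\le4\exp\{C\lambda^2r^{2-d}b\},\qquad0\le\lambda\le cr^{d-2},\quad z\in M^+.
\end{equation}

Now let $z_0\in M$. Let $\mathsf h$ be the hitting distribution of $\{\dist(\cdot,z_0)=\ell\}\subset M^+$ for a walk started at $z_0$. Since $Y$ is harmonic, the Harnack inequality gives
\[
\max_{\dist(z,z_0)\le\ell/2}|Y(z)|\le C\sum_{z'}\mathsf h(z')|Y(z')|.
\]
By Jensen's inequality, the sum on the right satisfies \eqref{e:mgf} in place of $|Y(z)|$. Markov's inequality with $\lambda=c\gamma r^{d-2}/b$ shows that the maximum on the left is at least $\gamma/8$ with probability at most $4e^{-c\gamma^2r^{d-2}/b}$. Finally, $M$ is covered by $C(N/r)^{d-1}$ such cubes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sprinkled}]
By Lemma~\ref{l:flat}, we may work on the event that $|\Gamma_{k(v)}-v|<\gamma/2$ for $v=a-\gamma,\,a,\,b-\gamma,\,b$. On this event $k(a-\gamma)<k(a)$ and $k(b-\gamma)<k(b)$.

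Every visit to $K$ during $[an^d,bn^d]$ belongs to some $W_i$ with $k(a)\le i\le k(b)$. These excursions come from points of $\omega$ between $\Gamma_{k(a-\gamma)}$ and $\Gamma_{k(b)}$, which proves the second inclusion. A point of $\omega$ with height in $[a+\gamma,b-2\gamma]$ lies between $\Gamma_{k(a)}$ and $\Gamma_{k(b-\gamma)}$. It is thus some $W_i$ with $k(a)<i<k(b)$. Such an excursion takes place entirely during $[an^d,bn^d]$, which proves the first inclusion.
\end{proof}

\section{Generating function of the excursions}\label{s:generating}

We turn to Proposition~\ref{p:exact}. We may assume that $\capa(K)r^{2-d}$ is smaller than a suitable constant. Then $P^{\Z^d}_x[H_K<\infty]\le1/2$ for $x\notin U$, and so $\es\le2e_K$. Hence
\begin{equation}\label{e:theta}
\theta:=|\nu|r^{2-d}\le2\capa(K)r^{2-d}
\end{equation}
is small as well. Let $\mu=\nu/|\nu|$ and $\hat P_y=P_y[\,\cdot\mid T_U<\tilde H_K]$. Let $\beta=c_1/n^2$, with $c_1$ small enough for the next two lemmas, and put
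\[
\chi(w)=e^{2\beta|w|}\,\hat E_{w_0}\big[e^{2\beta T_U}\big].
\]

\begin{lemma}\label{l:duration}
We have $\sum_xP_x[H_K<T_U]\le CN^2|\nu|$ and $\mu(\chi^2)\le C$.
\end{lemma}

\begin{proof}
By the last-exit decomposition, the first sum equals $\sum_y\es(y)E_yT_U$, and \eqref{e:basic} bounds it.

By reversal, $\sum_{y\in K}P_y[\tilde H_K\wedge T_U>s]=\sum_xP_x[H_K=s<T_U]$. The left-hand side is non-increasing in $s$, and the right-hand side sums over $s$ to at most $CN^2|\nu|$. So both are at most $C|\nu|$ at $s=N^2$. Using \eqref{e:basic}, Jensen's inequality and the Markov property at time $N^2$, we get
\[
\nu(\chi^2)\le C\sum_{y\in K}E_y\big[e^{4\beta T_U};T_U<\tilde H_K\big]\le C|\nu|+C\sum_{y\in K}P_y[\tilde H_K\wedge T_U>N^2]\le C|\nu|.\qedhere
\]
\end{proof}

The correlation between two excursions that start $j\ge1$ steps apart will be described by
\[
\zeta_j(w,w')=\hat P_{w'_0}\big[X_{j-|w|}=w_{|w|}\big]-\pi_j(w_0,w'_0).
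\]
Here and in the next proof, the probability of a position at a negative time is zero.

\begin{lemma}\label{l:zeta}
For all $w,w'\in\Sigma$,
\[
\sum_{j\ge1}e^{\beta j}|\zeta_j(w,w')|\le Cr^{2-d}\,e^{2\beta|w|}\,\hat E_{w'_0}\big[e^{2\beta T_U}\big].
\]
\end{lemma}

\begin{proof}
Let $x=w_{|w|}\notin U$. For $z\in M$ and $i\in\Z$, set
\[
\kappa_i(z)=P_z[X_i=x\mid T_U<H_K]-\pi_i(z,x).
\]
By \eqref{e:basic} and \eqref{e:heat}, $\sum_{0\le i\le2n^2}|\kappa_i(z)|\le Cr^{2-d}$. For $i>2n^2$ we distinguish two cases. If $T_U\le i/2$, we use the Markov property at $T_U$ and \eqref{e:heat}. If $T_U>i/2$, we use it at time $\lfloor i/2\rfloor$, together with \eqref{e:basic} and $p_{\lceil i/2\rceil}\le Cn^{-d}$. This gives $|\kappa_i(z)|\le Cn^{-d}e^{-ci/n^2}$. Thus $\sum_{i\ge0}e^{\beta i}|\kappa_i(z)|\le Cr^{2-d}$ if $c_1$ is small. For $i<0$ we have $|\kappa_i|\le2n^{-d}$.

Let $S=|w|+H_M$. The strong Markov property at $H_M$ gives $\zeta_j(w,w')=\hat E_{w'_0}[\kappa_{j-S}(X_{H_M})]$; the parities in the terms $\pi$ agree. The sum in the lemma is therefore at most
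\[
\hat E_{w'_0}\big[e^{\beta S}(2n^{-d}S+Cr^{2-d})\big].
\]
We conclude using $S\le e^{\beta S}/\beta$ and $H_M\le T_U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exact}]
Fix $o\in\T_n$, and consider a two-sided walk $(X_s)_{s\in\Z}$ such that $X_s$ has law $\pi_s:=\pi_s(o,\cdot)$. The law $P$ is a mixture over $o$ of the forward parts of such walks. Note that $\pi_s+\pi_{s+1}=2n^{-d}$.

Let $\mathcal E(s,w)$ be the event that the walk follows $w$ from time $s$ on, and that its last visit to $K\cup U^c$ before $s$ is in $U^c$. Let $t$ be the even integer in $(un^d-2,un^d]$. Let $\Xi$ be the multiset of the excursions $w$ for which $\mathcal E(s,w)$ occurs, as $s$ ranges over $\{1,\dots,t\}$. We first show that $\Xi$ is within distance $C\theta$ of the Poisson process of intensity $\lambda\mu$, where $\lambda=tn^{-d}|\nu|$. This is trivial if $t=0$.

By reversal, $\mathcal E(s,w)$ has probability $\pi_s(w_0)\nu(w)$. Suppose that it occurs, and condition on the walk up to time $s+|w|$. By reversal again, $\mathcal E(s+j,w')$ then has probability
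\[
\nu(w')\,\hat P_{w'_0}\big[X_{j-|w|}=w_{|w|}\big]=\nu(w')\big(\pi_{s+j}(w'_0)+\zeta_j(w,w')\big).
\]
Hence, for $s_1<\dots<s_k$, the probability of $\bigcap_i\mathcal E(s_i,w^i)$ equals
\begin{equation}\label{e:joint}
\prod_{i=1}^k\nu(w^i)\cdot\pi_{s_1}(w^1_0)\prod_{i=2}^k\big(\pi_{s_i}(w^i_0)+\zeta_{s_i-s_{i-1}}(w^{i-1},w^i)\big).
\end{equation}

Fix a finitely supported $a:\Sigma\to\mathbb C$ with $x:=\|a\|\le\theta^{-1/2}$, and let
\[
\Phi_j=E\prod_{s=1}^j\Big(1+\sum_w\one_{\mathcal E(s,w)}a(w)\Big),\qquad \Phi_0=1.
\]
We expand this product, insert \eqref{e:joint}, and expand the last product in \eqref{e:joint}. We sort the terms with $s_k=j$ according to the last time $s=s_i$ at which a factor $\pi$ is chosen. This gives the recursion
\begin{equation}\label{e:recursion}
\Phi_j=(1+A_j)\Phi_{j-1}+\sum_{1\le s<j}Z_{s,j}\,\Phi_{s-1},
\end{equation}
where $A_j=\sum_w\pi_j(w_0)\nu(w)a(w)$ and
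\[
Z_{s,j}=\sum_{k\ge2}\ \sum_{s=s_1<\dots<s_k=j}\ \sum_{w^1,\dots,w^k}\pi_s(w^1_0)\prod_{i=1}^k\nu(w^i)a(w^i)\prod_{i=2}^k\zeta_{s_i-s_{i-1}}(w^{i-1},w^i).
\]
Put $\alpha=2|\nu|n^{-d}\le2\theta$. Then $|A_j|\le\alpha x$. Since $\theta x\le\theta^{1/2}$ is small, Lemma~\ref{l:zeta} gives
\[
\sum_{s<j}e^{\beta(j-s)}|Z_{s,j}|\le\alpha x\sum_{k\ge2}(C\theta x)^{k-1}\le C\alpha\theta x^2.
\]
For the same reason, $2\alpha x\le4\theta^{1/2}n^{-2}\le\beta$.

Let $\Psi_j=\Phi_j\,e^{-A_1-\dots-A_j}$. By \eqref{e:recursion},
\[
|\Psi_j|\le\big|(1+A_j)e^{-A_j}\big|\,|\Psi_{j-1}|+\sum_{s<j}e^{\alpha x(j-s+1)}|Z_{s,j}|\,|\Psi_{s-1}|
\le(1+C\alpha\theta x^2)\max_{s<j}|\Psi_s|.
\]
Thus $|\Psi_t|\le\exp\{C\lambda\theta x^2\}$. As $t$ is even, $A_1+\dots+A_t=\lambda\mu(a)$. So $\Psi_t$ is the function $F(a)$ of Theorem~\ref{t:poisson}. That theorem, with $C\theta$ in place of $\theta$, and Lemma~\ref{l:duration} prove the claim about $\Xi$.

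It remains to treat the ends of the trajectory. The trace of $\Xi$ on $K$ equals $\I_n[0,u]$, unless the walk observed from one of the times $0$, $t$, $t+1$ enters $K$ before $U^c$. By Lemma~\ref{l:duration}, this has $P$-probability at most $CN^2|\nu|n^{-d}\le C\theta$. Replacing $\lambda$ by $u|\nu|$ costs at most $2|\nu|n^{-d}\le2\theta$. The proposition now follows from \eqref{e:theta}.
\end{proof}

\section{Vacancy probabilities}\label{s:vacancy}

For the lower bound, we find many sparse sets whose probabilities of being vacant are noticeably different in the two models. In this section $n=N$, $\delta N\le R\le N$, and $\dist$ is the distance in the torus. Constants may depend on $\delta$, and $N$ is large depending on $\delta$.

The first lemma refines the exponential approximation of hitting times. It uses the spectral method of Aldous and Brown \cite{AB92}.

\begin{lemma}\label{l:void}
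Let $A\subset\T_N$ with $1\le|A|\le cN^{d-2}$, and put $\capa_N(A)=N^d/E[H_A]$. There is a measure $e^N_A$ on $A$, of mass $\capa_N(A)$, such that $Ge^N_A=1$ on $A$. The quantity $v(A)=N^{-d}\sum_x(Ge_A^N(x))^2$ is at most $C|A|N^{2-d}$, and for all $u>0$,
\[
\big|\log P[A\subset\V^u_N]+u\capa_N(A)\big|\le C(1+u|A|)\,v(A).
\]
\end{lemma}

\begin{proof}
Let $T=E[H_A]$. Since $P[H_A<s]\le s|A|N^{-d}$, we have $T\ge cN^d/|A|$. The function $V(x)=E_x[H_A]/T$ has average one, vanishes on $A$, and satisfies $\LL V=-1/T$ off $A$. So $e^N_A=\LL V+1/T$ is a measure on $A$ of mass $N^d/T$, and $V=1-Ge^N_A$. Thus $v=v(A)$ is the variance of $V$, and $v\ge|A|N^{-d}\ge c/T$. The Dirichlet form of $V$ with respect to the uniform distribution is $1/T$. The Poincar\'e inequality therefore gives $v\le CN^2/T\le C|A|N^{2-d}$, which is small.

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $-\LL$ with zero boundary condition on $A$. Let $b_i$ be the squared coefficients of $\one_{A^c}$ in an eigenbasis that is orthonormal for the uniform distribution. Then $\sum_ib_i=1-|A|N^{-d}$, and
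\[
P[H_A>t]=\sum_ib_i(1-\lambda_i)^t,\qquad T=\sum_i\frac{b_i}{\lambda_i},\qquad
v=\frac{|A|}{N^{d}}+\sum_ib_i\Big(\frac1{T\lambda_i}-1\Big)^2.
\]
By interlacing, $\lambda_2$ is at least the spectral gap of the torus, so $\lambda_2\ge cN^{-2}\ge2/T$. The third identity then gives $1-b_1\le4v$, and the second gives $1-4v\le T\lambda_1\le1$. By the Perron--Frobenius theorem, $|1-\lambda_i|\le1-\lambda_1$ for all $i$. Hence
\[
1-8v\le(1-\lambda_1)^{-t}P[H_A>t]\le1.
\]
It remains to take logarithms at $t=\lfloor uN^d\rfloor$.
\end{proof}

The difference between the two models is carried by the even function $h(x)=G(0,x)-g(x)$, $x\in\Z^d$. The function $h(x)-N^{-d}|x|^2$ is harmonic for $|x|_\infty<N$. By \eqref{e:green}, it is $O(N^{2-d})$ for $|x|_\infty=\lfloor3N/4\rfloor$. The maximum principle and the gradient estimate give
\begin{equation}\label{e:h}
|h(x)|\le CN^{2-d},\qquad|h(x)-h(y)|\le C|x-y|N^{1-d},\qquad |x|_\infty,|y|_\infty\le N/2.
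\end{equation}

\begin{lemma}\label{l:cubes}
There are an integer $\rho\asymp r$, a sign $\sigma$, and two cubes $B',B''\subset\Z^d$ of side $\rho$ with $\dist(B',B'')\ge\rho$, such that
\begin{equation}\label{e:sign}
\sigma\big(h(x-x')+h(y-y')+2h(x-y)\big)\ge c\rho^{2-d}\qquad\text{for all }x,x'\in B',\ y,y'\in B''.
\end{equation}
Moreover, $Q_R$ contains $J\asymp(N/r)^{d-1}$ translates $B_1,\dots,B_J$ of $B'\cup B''$ at mutual distance at least $\rho$. For $D\ge\rho$, at most $C(D/\rho)^{d-1}$ of them lie within distance $D$ of a given one.
\end{lemma}

\begin{proof}
Let $\mathbf e_1$ be the first unit vector. Suppose first that $r\le\kappa N$, with $\kappa$ small. Take $\rho=r$, $B'=Q_\rho$ and $B''=Q_\rho+(R-\rho)\mathbf e_1$, so that the cubes face each other across the gap. For $x\in B'$ and $y\in B''$ we have $y-x=N\mathbf e_1+z$ with $|z|_\infty\le3\rho$. Hence
\[
h(y-x)=g(z)+h(z)-g(y-x)\ge c\rho^{2-d}-CN^{2-d}.
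\]
Together with \eqref{e:h}, this gives \eqref{e:sign} with $\sigma=+$ if $\kappa$ is small enough. We take for $B_j$ the translates by vectors of $\{0\}\times(2\rho\Z)^{d-1}$ that fit in $Q_R$.

Suppose now that $r>\kappa N$. Take $J=1$, $L=\lfloor\delta N/4\rfloor$ and $\rho=\lfloor\kappa'N\rfloor$, with $\kappa'$ small depending on $\delta$. Since $h(x)-N^{-d}|x|^2$ is harmonic, there is $z'$ with $|z'|_\infty=L$ and $h(z')\ge h(0)+L^2N^{-d}$. For $z''=2\rho\mathbf e_1$, \eqref{e:h} gives $|h(z'')-h(0)|\le C\kappa'N^{2-d}$. So at least one $z\in\{z',z''\}$ satisfies $|h(0)+h(z)|\ge L^2N^{-d}/3$. Let $B'=Q_\rho$ and $B''=Q_\rho+z$. By \eqref{e:h}, the bracket in \eqref{e:sign} equals $2(h(0)+h(z))+O(\kappa'N^{2-d})$. This proves the claim for small $\kappa'$.
\end{proof}

Let $k\ge1$ be an integer, and set
\[
m=2k^d,\qquad\tau=m\rho^{2-d}.
\]
We always assume $\tau\le\tau_0$, for a sufficiently small constant $\tau_0$. In each of $B'$ and $B''$ we place $k^d$ cubes of side $s=\lfloor\rho/(2k)\rfloor\ge1$ at mutual distance at least $s$. We call them \emph{cells}. By translation, every $B_j$ contains $m$ cells. A \emph{transversal} of $B_j$ is a set $A$ consisting of one point from each of its cells. As these points are $s$-separated, for every $x\in\T_N$,
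\begin{equation}\label{e:sparse}
\sum_{y\in A:\,\dist(x,y)\ge s/2}\dist(x,y)^{2-d}\le Cs^{2-d}k^2\le C\tau,
\end{equation}
and the sum omits at most one point of $A$.

\begin{lemma}\label{l:first}
If $um\ge1$, then every transversal $A$ satisfies
\[
\sigma\log\frac{P[A\subset\V^u_N]}{\PP[A\subset\V^u]}\ge c_2\,um\tau.
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be either of the kernels $G(x,y)$ and $g(x-y)$. Write $e^{\mathcal G}_A$ and $\capa_{\mathcal G}(A)$ for the corresponding equilibrium measure and capacity, so that $\mathcal Ge^{\mathcal G}_A=1$ on $A$. By \eqref{e:h} and \eqref{e:sparse}, the restriction of $\mathcal G$ to $A$ differs from $g_0$ times the identity by a matrix whose absolute row sums are at most $C\tau$. The Neumann series gives
\begin{equation}\label{e:neumann}
e^{\mathcal G}_A=\frac{1+O(\tau)}{g_0}\ \text{ on }A,\qquad
\capa_{\mathcal G}(A)=\frac{2m}{g_0}-\frac1{g_0^2}\sum_{x,y\in A}\mathcal G(x,y)+O(m\tau^2).
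\end{equation}
Subtracting the two versions of this formula and using \eqref{e:sign}, we get
\[
\sigma\big(\capa(A)-\capa_N(A)\big)\ge cm\tau-Cm\tau^2.
\]
By \eqref{e:sparse} and \eqref{e:neumann}, $|Ge^N_A(x)|\le C\tau+C(1+\dist(x,A))^{2-d}$. Therefore
\[
v(A)\le C\tau^2+CmN^{1-d}\le C\tau(\tau+1/N).
\]
Lemma~\ref{l:void} completes the proof, since $\tau_0$ is small and $N$ is large.
\end{proof}

\begin{remark}\label{r:sharp}
Take $R=\lfloor N/2\rfloor$ and $u=1/m$. A transversal $A$ then has $\capa(A)\asymp m$ and $\PP[A\subset\V^u]\ge e^{-1}$. Lemma~\ref{l:first} gives $\dtv(\V^u_N\cap A,\V^u\cap A)\ge c\capa(A)N^{2-d}$. So the bound \eqref{e:exact}, which is uniform in $u$, is attained up to a constant for every order of magnitude of the capacity up to $N^{d-2}$.
\end{remark}

For a set $\W$ we define the increasing functions
\[
S_j(\W)=\prod_{\text{cells }\Lambda\subset B_j}\frac{|\W\cap\Lambda|}{|\Lambda|},\qquad S(\W)=\sum_{j=1}^JS_j(\W).
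\]
Thus $S_j(\W)$ is the proportion of the transversals of $B_j$ that are contained in $\W$.

\begin{lemma}\label{l:second}
Let $\W$ be either $\V^u_N$, or $\V^{u'}$ with $u'\in[u,2u]$. Then, with $C$ depending also on $u$,
\[
E[S(\W)^2]\le C\big(1+J^{-1}e^{Cm\tau}\big)\,E[S(\W)]^2.
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the kernel of the model considered, and put $u'=u$ for the torus. Let $A$ and $A'$ be transversals of $B_j$ and $B_{j'}$. As $\mathcal G$ is positive semi-definite,
\[
\capa_{\mathcal G}(A\cup A')\ge2\mu(A\cup A')-\langle\mu,\mathcal G\mu\rangle
\]
for every measure $\mu$ on $A\cup A'$. The choice $\mu=e^{\mathcal G}_A+e^{\mathcal G}_{A'}$ gives
\[
\capa_{\mathcal G}(A\cup A')\ge\capa_{\mathcal G}(A)+\capa_{\mathcal G}(A')-2\langle e^{\mathcal G}_A,\mathcal Ge^{\mathcal G}_{A'}\rangle.
\]
For these sets the error term in Lemma~\ref{l:void} is at most $Cm^2N^{2-d}$. With \eqref{e:neumann} we obtain
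\begin{equation}\label{e:pair}
P[A\cup A'\subset\W]\le P[A\subset\W]\,P[A'\subset\W]\exp\Big\{C\sum_{x\in A,\,y\in A'}(1+\dist(x,y))^{2-d}\Big\}.
\end{equation}
By translation invariance, $\bar S=E[S_j(\W)]$ does not depend on $j$. For $j\ne j'$, averaging \eqref{e:pair} gives
\[
E[S_jS_{j'}]\le\bar S^2\exp\{Cm^2\dist(B_j,B_{j'})^{2-d}\}\le\bar S^2e^{Cm\tau}.
\]

Let now $j=j'$, and write $x_\Lambda$, $x'_\Lambda$ for the points of $A$, $A'$ in the cell $\Lambda$. By \eqref{e:sparse}, the exponent in \eqref{e:pair} is at most $Cm\tau+C\sum_\Lambda(1+|x_\Lambda-x'_\Lambda|)^{2-d}$. By \eqref{e:neumann} and Lemma~\ref{l:void}, $P[A\subset\W]=\exp\{-u'm/g_0+O(m\tau)\}$ for every transversal. Averaging independently in each cell, we find
\[
E[S_j^2]\le\bar S^2e^{Cm\tau}(1+Cs^{2-d})^m\le\bar S^2e^{Cm\tau}.
\]

Fix $j$. We have $E[S_jS_{j'}]\le C\bar S^2$ unless $\dist(B_j,B_{j'})\le\rho(m\tau)^{1/(d-2)}$. By Lemma~\ref{l:cubes}, there are at most $C(1+m\tau)^{(d-1)/(d-2)}\le Ce^{m\tau}$ such indices $j'$. Summing over $j$ and $j'$ proves the lemma.
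\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
Let $R=\diam_\infty K+1$, so that $r=N-\diam_\infty K$, and translate $K$ into $Q_R$. If $r<40$ the claim is trivial, since $\capa(K)\ge1/g_0$ for non-empty $K$. Otherwise we apply Proposition~\ref{p:exact} to the tori of sides $N$ and $n$. This gives
\[
\dtv(\I_N[0,u],\I_n[0,u])\le C\capa(K)r^{2-d}.
\]
We let $n\to\infty$ and use \eqref{e:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
The error is increasing in the set, so we may assume that $R\ge N/2$ and $r\ge40$. We may also assume that $\eps^2ur^{d-2}\ge1$. Set
\[
\gamma=\eps u/8,\qquad a=\lceil uN^d\rceil N^{-d}\in[u,2u],\qquad b=a+u.
\]
By stationarity, $\I_N[a,b]$ has the law of $Q_R\setminus\V^u_N$.

Using Proposition~\ref{p:sprinkled}, we couple the same process $\omega$ with a walk on $\T_N$ and with a walk on $\T_n$, for odd $n>N$. We apply the proposition once to the first walk and twice to the second. Outside an event of probability at most $C(N/r)^{d-1}e^{-c\eps^2ur^{d-2}}$,
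\[
\I_n[a+4\gamma,b-4\gamma]\subset\J[a+\gamma,b-2\gamma]\subset\I_N[a,b]\subset\J[a-2\gamma,b+\gamma]\subset\I_n[a-4\gamma,b+4\gamma].
\]
By \eqref{e:local}, the pair formed by the first and last sets converges in law to the trace on $Q_R$ of $(\I^{u(1-\eps)},\I^{u(1+\eps)})$. All these sets take finitely many values. So the joint laws of the first, middle and last sets converge along a subsequence, and the limit is the required coupling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Constants may depend on $u$ and $\delta$. We may assume that $r\ge r_1$ for a large constant $r_1$. Indeed, for $r=r_1$ and large $N$ the right-hand side of \eqref{e:lower} equals $c'$, and the error can only increase when $r$ decreases.

We use the notation of Section~\ref{s:vacancy}. Let $m$ be the smallest number of the form $2k^d$ with
\[
m\ge C_2\big(\eps\rho^{d-2}+\rho^{(d-2)/2}\big).
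\]
If $C_2$ is large, then $um\ge1$ and $c_2um\tau\ge\eps um+1$. If $\eps_0$ is then chosen small and $r_1$ large, we have $\tau\le\tau_0$. Moreover,
\begin{equation}\label{e:mtau}
m\tau\le C(1+\eps^2r^{d-2}).
\end{equation}
Let $(\W,\W')=(\V^u_N,\V^{u(1-\eps)})$ if $\sigma=+$, and $(\W,\W')=(\V^{u(1+\eps)},\V^u_N)$ if $\sigma=-$. A transversal has capacity at most $m$. So changing the level of the interlacements by $\eps u$ changes its vacancy probability by a factor of at most $e^{\eps um}$. Lemma~\ref{l:first} therefore gives $E[S(\W)]\ge e\,E[S(\W')]$.

Consider any coupling, and let $\mathcal B$ be the event that \eqref{e:sandwich} fails for $K=Q_R$. Outside $\mathcal B$ we have $S(\W)\le S(\W')$. Hence
\[
(1-e^{-1})\,E[S(\W)]\le E[S(\W);\mathcal B]\le E[S(\W)^2]^{1/2}\,\Q[\mathcal B]^{1/2}.
\]
By Lemma~\ref{l:second}, $\Q[\mathcal B]\ge c\min\{1,Je^{-Cm\tau}\}$. With \eqref{e:mtau} and $J\asymp(N/r)^{d-1}$, this is \eqref{e:lower}.
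\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:critical}]
Let $\mathcal A_L$ be the event that the origin is joined to $\{|x|_\infty=L\}$ by a vacant path, and let $L_N=\lceil N/4\rceil$. For fixed $L$ and large $N$,
\[
P[\V^{u_N}_N\in\mathcal A_{L_N}]\le\eta_N(u_N)\le P[\V^{u_N}_N\in\mathcal A_L].
\]
Both events are increasing and depend only on the cube $[-L_N,L_N]^d$, for which $r\ge N/3$.

Fix $\kappa>0$ and put $v^\pm_N=u_N(1\pm\kappa N^{-(d-2)/2})$. By Theorem~\ref{t:main}(i),
\[
\PP[\V^{v^+_N}\in\mathcal A_{L_N}]-Ce^{-cu\kappa^2}\le\eta_N(u_N)\le\PP[\V^{v^-_N}\in\mathcal A_L]+Ce^{-cu\kappa^2}.
\]
Write $\eta^L=\PP[\V^u\in\mathcal A_L]$, which decreases to $\eta(u)$ as $L\to\infty$. Since $\mathcal A_L$ depends on a fixed finite set, $\PP[\V^{v^\pm_N}\in\mathcal A_L]\to\eta^L$. Next, $(v^+_N-u)^2N^{d-2}$ is bounded. So \eqref{e:level} gives a constant $C_\kappa$, independent of $L$ and $N$, such that
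\[
\PP[\V^{v^+_N}\in\mathcal A_L\setminus\mathcal A_{L_N}]\le C_\kappa\,\PP[\V^u\in\mathcal A_L\setminus\mathcal A_{L_N}]^{1/2}\le C_\kappa(\eta^L-\eta(u))^{1/2}.
\]
Altogether,
\[
\limsup_{N\to\infty}|\eta_N(u_N)-\eta^L|\le C_\kappa(\eta^L-\eta(u))^{1/2}+Ce^{-cu\kappa^2}.
\]
We let first $L\to\infty$ and then $\kappa\to\infty$.
\end{proof}

\appendix
\section{A Bernstein-type estimate for additive functionals}

The following inequality is a two-sided, centered variant of Khas'minskii's lemma. It needs a bound on the potential of the functional, but no mixing time.

\begin{theorem}\label{t:bernstein}
Let $f_1,\dots,f_t$ take values in $[0,B]$ and be adapted to a filtration $(\F_s)_{0\le s\le t}$. Let $m\ge0$, and assume that
\[
\phi_s:=E\Big[\sum_{s<j\le t}f_j\Bigm|\F_s\Big]-m(t-s)
\]
satisfies $|\phi_s|\le B$ for $0\le s\le t$. Let $\xi_j$ be i.i.d.\ mean-one exponential variables independent of $\F_t$. Then, for $|\lambda|\le1/(10B)$,
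\[
E\exp\Big\{\lambda\Big(\sum_{j=1}^t\xi_jf_j-mt\Big)\Big\}\le2\exp\{7\lambda^2Bmt\}.
\]
\end{theorem}

\begin{proof}
Let $\vartheta=\lambda+4B\lambda^2$ and $V_s=1+\vartheta\phi_s$. Then $|\vartheta|\le1.4|\lambda|$ and $|V_s-1|\le0.14$. Also
\[
\Big|\frac{V_s}{1-\lambda f_s}-1\Big|=\frac{|\vartheta\phi_s+\lambda f_s|}{1-\lambda f_s}\le4|\lambda|B.
\]
Hence $\lambda V_s/(1-\lambda f_s)\le\vartheta$, and so $V_s/(1-\lambda f_s)\le V_s+\vartheta f_s$. Since $E[\phi_{s+1}+f_{s+1}\mid\F_s]=\phi_s+m$ and $\vartheta/V_s\le\lambda+7B\lambda^2$, we obtain
\[
E\Big[\frac{V_{s+1}}{1-\lambda f_{s+1}}\Bigm|\F_s\Big]\le V_s+\vartheta m\le V_s\,e^{m(\lambda+7B\lambda^2)}.
\]
We iterate this inequality, using $V_t=1$ and $V_0\le2$. The claim follows because $E\exp\{\lambda\sum_j\xi_jf_j\}=E\prod_j(1-\lambda f_j)^{-1}$.
\end{proof}

\end{document}
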